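\documentclass[12pt]{article}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{N}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\setlist[enumerate,1]{label=(\roman*)}

\title{\textbf{A short proof of the dynamical Mordell--Lang theorem for surface automorphisms in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{spacing}{1.25}

\maketitle

\begin{abstract}
Xie and Yang described the return sets of automorphisms of projective surfaces in positive characteristic. We give a simpler proof of their theorem. It does not invoke the classification of surfaces, Gizatullin's theorem, or the Mordell--Lang theorems of Hrushovski and Moosa--Scanlon.
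\end{abstract}

\textbf{MSC(2020)}: Primary: 37P55, 37P30; Secondary: 14J50.

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$, and $\N$ is the set of nonnegative integers. Varieties are integral, while closed subvarieties may be reducible. By an arithmetic progression we mean a set $l+m\Z$ with $l,m\in\Z$. By a \emph{$p$-set} we mean a set $\{\frac{c_0+c_1q^m}{q-1}\mid m\in\N\}$, where $q>1$ is a power of $p$ and $c_0,c_1$ are integers with $q-1\mid c_0+c_1$. Equivalently, it is a set $\{b+d\,\frac{q^m-1}{q-1}\mid m\in\N\}$ with $b,d\in\Z$. A singleton is of both kinds.

The dynamical Mordell--Lang conjecture predicts that, in characteristic zero, the times at which an orbit visits a closed subvariety form finitely many arithmetic progressions. It is known for \'etale maps \cite{BGT10} and for endomorphisms of the affine plane \cite{Xie17}, and the book \cite{BGT16} surveys other cases. In characteristic $p$ the prediction is false, because the Frobenius produces sparse infinite return sets. We refer to \cite{Ghi19,CGSZ21,XY25,XY26,GY} for results and examples.

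The purpose of this article is to give a simpler proof of the following theorem of Xie and Yang \cite[Theorem 1.1]{XY}. An automorphism $f$ of a projective surface is \emph{of bounded-degree} if the numbers $(f^n)^*L\cdot L$, $n\in\N$, are bounded for a big and nef line bundle $L$.

\begin{theorem}\label{main}
Let $f$ be an automorphism of a projective surface $X$ over $K$. For every $x\in X(K)$ and every closed subvariety $V\subseteq X$, the return set $\{n\in\Z\mid f^n(x)\in V(K)\}$ is a union of finitely many arithmetic progressions and finitely many $p$-sets. If $f$ is not of bounded-degree, then arithmetic progressions suffice.
\end{theorem}

The proof in \cite{XY}, which is the only earlier one that we know, has three parts.
\begin{enumerate}
\item
For bounded-degree automorphisms, it quotes \cite{XY25}, which rests on the theorems of Hrushovski \cite{Hru96} and Moosa--Scanlon \cite{MS04}.
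\item
For parabolic automorphisms, it derives Gizatullin's theorem from the case of rational surfaces \cite{Giz80} and the classification of surfaces. It then uses the classification again to prove a version of Ueno's theorem, finds a normal form on abelian surfaces, and compares growth rates of heights in three situations.
\item
For hyperbolic automorphisms, it quotes \cite{Xie23}.
\end{enumerate}

We prove all three cases. After routine reductions, they amount to the two statements below. Orbits are always two-sided.

\begin{theorem}\label{unbounded}
Let $f$ be an automorphism of a smooth projective surface $X$. If $f$ is not of bounded-degree, then a dense orbit has only finitely many points on each curve.
\end{theorem}

\begin{theorem}\label{bounded}
Let $f$ be a bounded-degree automorphism of a smooth projective surface $X$. Then the return set of a dense orbit into a proper closed subvariety is a finite union of $p$-sets.
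\end{theorem}

The idea for Theorem \ref{unbounded} is that growth rates are not needed: it is enough that some height $h_A(f^n(x))$, with $A$ big and nef, is \emph{eventually nondecreasing}. If a curve $C$ is visited infinitely often, monotonicity gives $A\cdot(f^m)^*C\leq A\cdot C$ for all $m\geq0$, and the Hodge index theorem then forces $f$ to be of bounded-degree. Monotonicity in turn follows from convexity. Up to a bounded error, the second difference of the sequence is the height attached to
\[
\Theta=f^*A+(f^{-1})^*A-2A,
\]
and this height tends to infinity once $\Theta$ has enough sections. Hyperbolic and parabolic maps are thus treated together. The exception is a parabolic map on a surface of maximal Albanese dimension, and there the height sequence is simply a polynomial. For Theorem \ref{bounded}, one ramified covering reduces the problem to two classical results: Samuel's 1966 theorem on curves of genus at least two, and the Skolem--Mahler--Lech theorem over $\Z$.

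Several ingredients come from earlier work. Comparing heights on the curve $C$ is the method of \cite{Xie23,XY26,XY}, and a division into cases by the Albanese map also appears in \cite{XY}. The use of $f^*A+(f^{-1})^*A$ for hyperbolic maps is due to Silverman \cite{Sil91} and Kawaguchi \cite{Kaw08}. Producing a pencil from a divisor with torsion normal bundle goes back to Mumford \cite{Mum69} and to the proof of Gizatullin's theorem \cite{Giz80,Gri16}; it is short here because unipotent groups are torsion in characteristic $p$. In Section 5, the passage to an algebraic group and the last eigenvalue computation follow \cite{XY25}. The use of Frobenius orbits and recurrences is as in \cite{MS04,Ghi19,CGSZ21}, and the covering is the familiar one from Siegel's theorem.

The paper is organized as follows. Section 2 collects facts on heights and intersection numbers. Section 3 studies the class $\Theta$. We prove Theorem \ref{unbounded} in Section 4, Theorem \ref{bounded} in Section 5, and Theorem \ref{main} in Section 6.

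\section{Preparations}

In Sections 2--5, $X$ is a smooth projective surface and $f$ is an automorphism of $X$. Subsection 2.1 concerns heights, and subsection 2.2 concerns the action of $f$ on numerical classes.

\subsection{Weil heights}

Let $k\subseteq K$ be an infinite finitely generated field. We always take it so large that the finitely many objects under discussion, and the relations among them, are defined over $k$. It is the function field of a normal projective variety over $\F_p$, whose prime divisors, weighted by their degrees, give a product formula. The height $h(t)$ of $t\in k^\times$ is the degree of its divisor of poles. Over a finite field there are finitely many effective divisors of bounded degree and finitely many constants. Hence $k$ has finitely many elements of bounded height (the Northcott property).

Weil's height machine \cite[Chapter 2]{Ser97} attaches to each $D\in\Pic(X)_\R$ defined over $k$ a function $h_D$ on $X(k)$. Up to bounded functions, it is linear in $D$ and compatible with pullback.

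\begin{definition}
For $D\in\Pic(X)_\R$, we write $\kappa(D)>0$ if $D$ is a nonempty sum $\sum c_iL_i$, where $c_i>0$ and the $L_i$ are line bundles with $h^0(L_i)\geq2$.
\end{definition}

A point of an open cone in $\R^r$ is a positive combination of integer points of that cone. So a nef class $D$ with $D^2>0$ is a positive combination of line bundles of positive self-intersection and positive degree. By Riemann--Roch, such a class satisfies $\kappa(D)>0$.

\begin{lemma}\label{height}
Let $D\in\Pic(X)_\R$, and let $Z\subseteq X(k)$ be a set on which $h_D$ is bounded above.
\begin{enumerate}
\item If $\kappa(D)>0$, then $Z$ is not dense in $X$.
\item If an irreducible curve $E\subseteq X$ contains infinitely many points of $Z$, then $D\cdot E\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s_0,s_1$ be independent sections of a line bundle $L$. Choose $H$ such that $H$ and $L+H$ are very ample, and a basis $(t_j)$ of $H^0(H)$. Since the $s_it_j$ are sections of $L+H$, we have $h(s_1/s_0)+h_H\leq h_{L+H}+O(1)$ wherever $s_0\neq0$. That is, $0\leq h(s_1/s_0)\leq h_L+O(1)$ there. Applying this to each $L_i$, we find a nonconstant rational function whose height is bounded on $Z$ outside a divisor. By the Northcott property it takes finitely many values there.

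(ii) The curve $E$ is defined over $k$, because its $k$-points are dense. If $D\cdot E>0$, then the remark on cones writes $D$ as a positive combination of line bundles over $k$ which are ample on $E$. The Northcott property then shows that $Z\cap E$ is finite.
\end{proof}

\subsection{The Hodge index theorem}

Let $\NS(X)$ be the lattice of line bundles modulo numerical equivalence ``$\equiv$''. The intersection form has signature $(1,\rho-1)$. Consequently, $\NS(X)_\R$ contains no totally isotropic plane, and two nonzero nef classes with intersection number zero are proportional. A class is \emph{periodic} if its orbit under $f^*$ is finite.

\begin{lemma}\label{hodge}
Let $A\in\NS(X)_\R$ satisfy $A^2>0$.
\begin{enumerate}
\item If $\alpha\in\NS(X)$ and the numbers $A\cdot(f^n)^*\alpha$, $n\in\N$, are bounded, then $\alpha$ is periodic.
\item If $A$ is periodic, then $f^*$ has finite order on $\NS(X)$.
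\end{enumerate}
In particular, $f$ is of bounded-degree if and only if $f^*$ has finite order on $\NS(X)$.
\end{lemma}

\begin{proof}
The form $\beta\mapsto2(A\cdot\beta)^2/A^2-\beta^2$ is positive definite. In (i) it is bounded on the lattice points $(f^n)^*\alpha$, so there are finitely many of them. In (ii), the numbers $A\cdot(f^n)^*\alpha=(f^{-n})^*A\cdot\alpha$ are bounded for every $\alpha$, and we apply (i) to a basis. For the last assertion, take $A=\alpha=L$ with $L$ big and nef.
\end{proof}

\begin{lemma}\label{curve}
Suppose that an irreducible curve $E\subseteq X$ contains infinitely many points of a dense orbit. Suppose also that the numbers $A\cdot(f^n)^*E$, $n\in\N$, are bounded for some $A\in\NS(X)_\R$ with $A^2>0$. Then $f$ is of bounded-degree.
\end{lemma}

\begin{proof}
By Lemma \ref{hodge}(i), we have $(f^N)^*E\equiv E$ for some $N\geq1$. Two of the return times to $E$ are congruent modulo $N$, so $E$ meets $f^{-m}(E)$ for some positive multiple $m$ of $N$. These two curves are distinct, for otherwise the orbit would lie in $\bigcup_{i=0}^{m-1}f^i(E)$. Hence $E^2=E\cdot(f^m)^*E>0$, and Lemma \ref{hodge}(ii) applies to the class of $E$.
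\end{proof}

\section{An Albanese argument}

This section contains the geometry needed for Theorem \ref{unbounded}. Let $a:X\to B$ be the Albanese map. We use two standard facts about the Picard scheme, whose reduced identity component is dual to $B$.
\begin{enumerate}[label=(P\arabic*)]
\item
Every numerically trivial line bundle on $X$ has a positive multiple in $a^*\Pic^0(B)$. See \cite{Kle05}.
\item
We have $h^1(\cO_X)-\dim B\leq h^2(\cO_X)$, that is, $\chi(\cO_X)\geq1-\dim B$. See \cite[Lecture 27]{Mum66} or \cite[Chapter 5]{Bad01}.
\end{enumerate}
For a morphism $u:X\to B$, put $\Delta u=u\circ f-u$. Once a class $A\in\Pic(X)_\R$ is chosen, put
\[
\Theta_n=(f^n)^*A+(f^{-n})^*A-2A,\qquad\Theta=\Theta_1.
\]

\begin{proposition}\label{geometry}
Suppose that $f$ is not of bounded-degree. After replacing $f$ by a positive iterate, one of the following holds.
\begin{enumerate}
\item There is a nef $A\in\Pic(X)_\R$ with $A^2>0$ such that $\kappa(\Theta)>0$ and every $\Theta_n$, $n\geq1$, is numerically a positive multiple of $\Theta$.
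\item The image $a(X)$ is a surface, and $\Delta^da=0$ for some $d\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators $f^*$ and $(f^{-1})^*$ on $\NS(X)_\R$ are adjoint, so they have the same spectral radius $\lambda\geq1$.

Suppose that $\lambda>1$. The Perron--Frobenius theorem for the nef cone \cite{Bir67} gives nonzero nef classes $\theta_\pm$ with $f^*\theta_\pm=\lambda^{\pm1}\theta_\pm$. They are not proportional, so any $A\equiv\theta_++\theta_-$ is nef with $A^2>0$. Since $\Theta_n\equiv(\lambda^n+\lambda^{-n}-2)A$, assertion (i) holds.

From now on, $\lambda=1$. By Kronecker's theorem, we may pass to an iterate and write $f^*=\exp(\nu)$ with $\nu$ nilpotent and skew-adjoint. Then $\nu^3=0$. Indeed, if $\nu^{r+1}=0$ and $\nu^r\alpha\neq0$ with $r\geq3$, then $\nu^{r-1}\alpha$ and $\nu^r\alpha$ span a totally isotropic plane. Let $A$ be any ample line bundle. Then
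\[
\Theta_n\equiv n^2\nu^2A\equiv n^2\Theta .
\]
So the class of $\Theta$ is $f^*$-invariant. It is nef, being the limit of $((f^n)^*A+(f^{-n})^*A)/n^2$. We have $\Theta\cdot A>0$, since otherwise $(f^n)^*A\cdot A$ would be constant. By its definition, $\Theta$ is orthogonal to every $f^*$-invariant class. In particular, $\Theta^2=\Theta\cdot K_X=0$.

It remains to prove that either (ii) holds or $\kappa(\Theta)>0$. Fix a symmetric ample line bundle $H$ on $B$.

\medskip
\textbf{Case 1:} $\dim a(X)=2$.

The morphisms $X\to B$ modulo constants form a lattice $\Lambda\cong\mathrm{End}(B)$. By the theorem of the cube, $\|u\|^2=u^*H\cdot A$ is a quadratic form on $\Lambda$. It takes positive integer values on nonzero elements, so it is positive definite on $\Lambda_\R$. For each $u$ we have $\|u\circ f^n\|^2=(f^n)^*u^*H\cdot A=O(n^2)$. Hence the eigenvalues of the automorphism $u\mapsto u\circ f$ of $\Lambda$ have modulus at most one, and so they are roots of unity. After passing to an iterate, $\Delta$ is nilpotent on $\Lambda$. Since $\Delta$ kills constants, (ii) holds.

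\medskip
\textbf{Case 2:} $\dim a(X)=1$.

The map $f$ induces an automorphism of the curve $a(X)$, which preserves degrees of line bundles. So the nonzero nef class $a^*H$ is $f^*$-invariant. It is therefore orthogonal to $\Theta$, hence proportional to $\Theta$. By (P1), a positive multiple of $\Theta$ equals $a^*(sH+P)$ with $s\geq1$ and $P\in\Pic^0(B)$. As $sH+P$ is ample and $a$ is nonconstant, we get $\kappa(\Theta)>0$.

\medskip
\textbf{Case 3:} $\dim a(X)=0$.

Here $B=0$. So numerically trivial line bundles are torsion by (P1), and $\chi(\cO_X)\geq1$ by (P2). Choose a positive multiple $L$ of $\Theta$ with $f^*L\cong L$ and $(K_X-L)\cdot A<0$. For every $r\geq1$, Serre duality gives $h^2(rL)=0$ and Riemann--Roch gives $\chi(rL)=\chi(\cO_X)$. Thus
\begin{equation}\label{RR}
h^0(rL)\geq1+h^1(rL).
\end{equation}
If $h^0(L)\geq2$, we are done. Otherwise $|L|$ consists of a single divisor $D\neq0$, and $f$ restricts to an automorphism of the scheme $D$. By Lemma \ref{torsion} below, $\Theta_n|_D$ is torsion for some $n\geq1$. Since $\Theta_n-n^2\Theta$ is torsion, we have $rL|_D\cong\cO_D$ for some $r\geq2$. The exact sequence
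\[
0\longrightarrow(r-1)L\longrightarrow rL\longrightarrow\cO_D\longrightarrow0
\]
shows that $\chi(\cO_D)=0$ and that $H^1(rL)\to H^1(\cO_D)$ is surjective. Hence $h^1(rL)\geq h^1(\cO_D)=h^0(\cO_D)\geq1$, and \eqref{RR} gives $h^0(rL)\geq2$.
\end{proof}

\begin{lemma}\label{torsion}
Let $\sigma$ be an automorphism of a projective $K$-scheme $D$ of pure dimension one. Then there is $n\geq1$ such that $(\sigma^n)^*M+(\sigma^{-n})^*M-2M$ is torsion for every $M\in\Pic(D)$.
\end{lemma}

\begin{proof}
We recall the structure of $\Pic^0(D)$, the group of line bundles of degree zero on every component \cite[Section 9.2]{BLR90}. Let $\widetilde D$ be the normalization of $D_{\mathrm{red}}$, and let $I\subseteq\widetilde D$ be the finite set lying over its singular points. The quotient of $\Pic^0(D)$ by its largest connected unipotent subgroup $U$ is an extension of the abelian variety $\Pic^0(\widetilde D)$ by a torus $T$. This torus parametrizes gluing data, and it is naturally a quotient of $\mathbb{G}_m^I$.

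An automorphism of a smooth projective curve acts with finite order on its Jacobian. So after replacing $\sigma$ by an iterate, we may assume that it preserves each component, fixes $I$ pointwise, and acts trivially on $\Pic^0(\widetilde D)$. It then acts trivially on $T$. Thus the endomorphism $\sigma^*-1$ of $\Pic^0(D)/U$ factors through a homomorphism $\Pic^0(\widetilde D)\to T$, which must be zero. Now $M-(\sigma^{-1})^*M$ lies in $\Pic^0(D)$, so its image $\sigma^*M+(\sigma^{-1})^*M-2M$ under $\sigma^*-1$ lies in $U(K)$. This group is killed by a power of $p$.
\end{proof}

\section{A height argument}

We now turn Proposition \ref{geometry} into the monotonicity of a height sequence.

\begin{proof}[Proof of Theorem \ref{unbounded}]
Let $x_n=f^n(x)$ be a dense orbit; its points are pairwise distinct. Suppose that an irreducible curve $C$ contains infinitely many of them. Replacing $f$ by $f^{-1}$ if necessary, we assume that $x_n\in C$ for infinitely many $n\geq0$. For $N\geq1$, the orbit splits into $N$ orbits of $f^N$. One of them is dense and $f$ permutes them cyclically, so all are dense. We may therefore assume that $f$ itself satisfies (i) or (ii) of Proposition \ref{geometry}. Choose $k$ as in subsection 2.1.

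\medskip
\textbf{Step 1:} \emph{There are a nef class $A$ with $A^2>0$ and a choice of $h_A$ such that $u_n=h_A(x_n)$ is nondecreasing for large $n$.}

In case (i), take the class $A$ given there. We claim that $h_\Theta(x_n)\to+\infty$. If not, then $h_\Theta$ is bounded above on an infinite subset of the orbit. By Lemma \ref{height}(i), infinitely many points of this subset lie on an irreducible curve $E$, and by Lemma \ref{height}(ii) we have $\Theta\cdot E\leq0$. Then $\Theta_m\cdot E\leq0$ for all $m\geq1$. As $A$ is nef, this gives $0\leq A\cdot(f^m)^*E\leq2A\cdot E$, contrary to Lemma \ref{curve}. This proves the claim. Consequently
\[
u_{n+1}-2u_n+u_{n-1}=h_\Theta(x_n)+O(1)\longrightarrow+\infty,
\]
and so $u_{n+1}-u_n\to+\infty$.

In case (ii), take $A=a^*H$ with $H$ symmetric and ample on $B$. It is nef, and $A^2>0$ because $a(X)$ is a surface. Take $h_A=\hat h_H\circ a$, where the N\'eron--Tate height $\hat h_H$ is a nonnegative quadratic form on $B(k)$ \cite[Chapter 3]{Ser97}. For $n\geq0$ we have
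\[
a(x_n)=\sum_{i=0}^{d-1}\binom ni(\Delta^ia)(x).
\]
So $u_n$ is a polynomial in $n$. Being nonnegative on $\N$, it is eventually nondecreasing.

\medskip
\textbf{Step 2:} \emph{Conclusion.}

Fix $m\in\N$ and put $D=(f^{-m})^*A-A$. By Step 1, the sequence $h_D(x_n)=u_{n-m}-u_n+O(1)$, $n\in\N$, is bounded above. So $D\cdot C\leq0$ by Lemma \ref{height}(ii). In other words,
\[
0\leq A\cdot(f^m)^*C\leq A\cdot C\qquad\text{for every }m\in\N.
\]
By Lemma \ref{curve}, $f$ is of bounded-degree, which is a contradiction.
\end{proof}

\section{The case of bounded-degree automorphisms}

In this section we prove Theorem \ref{bounded}, starting with translations of semiabelian surfaces. We use three classical results.
\begin{enumerate}[label=(C\arabic*)]
\item
(Samuel \cite{Sam66a,Sam66b}.) Let $Y$ be a smooth projective geometrically connected curve of genus at least two over a finitely generated field $k\subseteq K$. If $Y(k)$ is infinite, then $Y_K$ is the base change of a curve over a finite field $\F_q$. Moreover, $Y(k)$ is contained in finitely many sets $\{F^m(y)\mid m\in\N\}$ with $y\in Y(K)$, where $F$ is the $q$-Frobenius. (The second assertion is the de Franchis--Severi theorem. It remains true when $q$ is replaced by a power.)
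\item
(Rosenlicht, Weil; see \cite[Chapter V]{Ser88}.) Let $U$ be the complement of $s$ points in a smooth projective curve of genus $\gamma$. Its generalized Jacobian $J$, for the reduced modulus, is a semiabelian variety of dimension $\gamma+\max(s-1,0)$. A base point gives a map $j:U\to J$, and every morphism from $U$ to a semiabelian variety has the form $\psi\circ j+c$, with $\psi$ a homomorphism and $c$ a constant. If $U$ is defined over $\F_q$, then by the Riemann hypothesis for curves the Frobenius of $J$ is killed by a monic $P\in\Z[t]$ whose roots have modulus $q$ or $q^{1/2}$.
\item
(Skolem--Mahler--Lech \cite{Lec53}.) The zero set of a linear recurrence sequence of integers is eventually periodic.
\end{enumerate}

\begin{proposition}\label{group}
Let $G$ be a semiabelian surface, and let $g\in G(K)$ generate a dense subgroup. For every irreducible closed curve $C\subseteq G$, the set $S(C)=\{n\in\Z\mid ng\in C(K)\}$ is a finite union of $p$-sets.
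\end{proposition}

\begin{proof}
We may assume that $S(C)$ is infinite. Let $U$ be the normalization of $C$, with its finite map $\iota:U\to G$. Let $Y$ be the smooth completion of $U$, let $\gamma$ be its genus, and put $\Sigma=Y\setminus U$. Write $\iota=\psi\circ j+c$ as in (C2). The image of $\psi$ contains all differences of points of $C$, hence a nonzero multiple of $g$. Such a multiple generates a dense subgroup, so $\psi$ is surjective. Thus $\gamma+\max(|\Sigma|-1,0)\geq2$, which implies
\begin{equation}\label{hyp}
2\gamma-2+\tfrac45|\Sigma|>0.
\end{equation}

\medskip
\textbf{Step 1:} \emph{We may assume that $\gamma\geq2$ and that each point of $\Sigma$ is fixed by a nontrivial automorphism of $Y$.}

Let $T$ be the maximal torus of $G$. Since $G/T$ is proper and $G\to G/T$ is smooth,
\[
G\big(K((t))\big)/G\big(K[[t]]\big)\cong T\big(K((t))\big)/T\big(K[[t]]\big)\cong\Z^{\dim T}.
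\]
So expanding $\iota$ at a point $z\in\Sigma$ gives a vector $v_z\in\Z^{\dim T}$. It is nonzero, because the proper map $\iota$ cannot extend over $z$. Choose a prime $\ell\geq5$, different from $p$, which divides none of the vectors $v_z$.

The set $S(C)$ is the union of the sets $r+\ell S(C')$, where $0\leq r<\ell$ and $C'$ runs over the components of $[\ell]^{-1}(C-rg)$. So it is enough to treat each $C'$, whose associated data we mark with a prime. As $[\ell]$ is an \'etale Galois covering, so is $U'\to U$. Let $z'\in\Sigma'$ lie over $z\in\Sigma$, with ramification index $e$. The relation $\ell\iota'=\iota-rg$ on $U'$ gives $\ell v_{z'}=ev_z$. Hence $\ell\mid e$, and the stabilizer of $z'$ in the Galois group has order $e\geq5$. By the Hurwitz formula and \eqref{hyp},
\[
2\gamma'-2\geq\deg(Y'/Y)\left(2\gamma-2+\tfrac45|\Sigma|\right)>0.
\]
So $C'$ has both properties. If $S(C')$ is finite there is nothing to prove, and otherwise we rename $C'$ as $C$.

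\medskip
\textbf{Step 2:} \emph{Descent to a finite field.}

All but finitely many of the points $ng\in C$ lift to $Y(k)$, for a suitable finitely generated field $k$. By (C1), we may regard $Y$ as a curve defined over $\F_q$. Its automorphism group is finite, so its automorphisms are defined over $\overline{\F}_p$. By Step 1, so are the points of $\Sigma$. After enlarging $q$ and choosing the base point in $U(\F_q)$, we may assume that $U$, $J$ and $j$ are defined over $\F_q$.

The reduced kernel of $\psi$, like every reduced closed subgroup of $J_K$, is the closure of its torsion points. These lie in $J(\overline{\F}_p)$. So after enlarging $q$ again, this kernel is stable under $F$. Then $F$ induces an endomorphism of the abstract group $G(K)=J(K)/\ker\psi$, still denoted by $F$ and killed by $P$. For $y\in U(K)$ we have $\iota(F^m(y))=F^m(w)+c$, where $w=\psi(j(y))$. By (C1), $S(C)$ is therefore the union of a finite set and finitely many sets
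\[
S_w=\{n\in\Z\mid ng=F^m(w)+c\text{ for some }m\in\N\}.
\]

\medskip
\textbf{Step 3:} \emph{Each $S_w$ is a finite union of $p$-sets.}

The classes of $F^m(w)+c$ in $G(K)/\Z g$ satisfy the recurrence with monic characteristic polynomial $(t-1)P(t)$. So they lie in a finitely generated group, which we write as a product of cyclic groups. We apply (C3) to the infinite factors, and we note that a recurrence sequence in a finite group is eventually periodic. It follows that $\{m\in\N\mid F^m(w)+c\in\Z g\}$ is the union of a finite set and finitely many sets $m_0+e\N$ with $e\geq1$.

Fix one of the latter. Write $F^{m_0+ei}(w)+c=n_ig$ and $d_i=n_{i+1}-n_i$ for $i\in\N$. Then $F^e(d_ig)=d_{i+1}g$. If $d_0=0$, then the sequence $(n_i)$ is constant. Otherwise $g$ is an eigenvector of $F^e$ on $G(K)\otimes\mathbb{Q}$ with the rational eigenvalue $\mu=d_1/d_0$, and $d_i=\mu^id_0$. As $\mu$ is the $e$-th power of a root of $P$, the number $Q=\mu^2$ equals $q^e$ or $q^{2e}$. For $\epsilon\in\{0,1\}$ we get
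\[
n_{2i+\epsilon}=n_\epsilon+(n_{\epsilon+2}-n_\epsilon)\,\frac{Q^i-1}{Q-1}\qquad(i\in\N).
\]
So $\{n_i\mid i\in\N\}$ is a union of two $p$-sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $x$ have a dense orbit, and let $V\subsetneq X$ be closed. The maps $n\mapsto r+Nn$ send $p$-sets to $p$-sets, so we may pass to iterates as in Section 4. By Lemma \ref{hodge}, we may assume that $f^*$ is trivial on $\NS(X)$. Then the graphs of the $f^n$ in $X\times X$ have the same Hilbert polynomial for a product polarization. Hence the $f^n$ lie in finitely many components of the group scheme $\mathrm{Aut}_X$ \cite{Gro61}, and their closure $G$ is a commutative algebraic group. Passing to an iterate again, we assume that $G$ is connected.

The image of $[p]:G\to G$ is a closed subgroup containing $f^p$. So it has finite index, and thus equals $G$. Therefore $[p]$ has finite kernel, and $G$ contains no copy of $\mathbb{G}_a$. By Chevalley's theorem, $G$ is semiabelian.

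The orbit map $G\to X$, $\sigma\mapsto\sigma(x)$, is dominant. It is also injective on points: an element fixing $x$ commutes with $f$, so it fixes the dense orbit pointwise and is the identity. Hence $\dim G=2$, and the preimage of $V$ is a finite union of curves and points. Each point accounts for at most one return time, and Proposition \ref{group} with $g=f$ handles the curves.
\end{proof}

\section{Finish of the proof}

Only the reductions to a smooth surface and a dense orbit remain.

\begin{proof}[Proof of Theorem \ref{main}]
The automorphism $f$ lifts to the minimal resolution of the normalization of $X$ \cite{Lip78}. Replacing $x$ by a lift and $V$ by its preimage does not change the return set. Pulling back $L$ does not change the numbers $(f^n)^*L\cdot L$. So we may assume that $X$ is smooth. We may also assume that $V\neq X$ and that $x$ is not periodic, since otherwise the return set is a finite union of residue classes.

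Suppose that the orbit is not dense. Choose $N\geq1$ such that $f^N$ preserves every component of its closure. For each $0\leq r<N$, the distinct points $f^n(x)$ with $n\in r+N\Z$ lie on one irreducible curve. Either this curve is contained in $V$, or it meets $V$ in a finite set. So the return set is a finite union of arithmetic progressions.

Suppose that the orbit is dense. If $f$ is not of bounded-degree, then the return set is finite by Theorem \ref{unbounded}. Otherwise it is a finite union of $p$-sets by Theorem \ref{bounded}.
\end{proof}

\end{spacing}
\end{document}
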